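\documentclass[twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\ot}{\otimes}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\lh}{\leftharpoonup}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\title[Biperfect Hopf algebras and biperfect Lie bialgebras]{Yetter--Drinfeld post-Hopf algebras, biperfect Hopf algebras and biperfect Lie bialgebras}
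\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
In 1999, Etingof, Gelaki, Guralnick and Saxl found a non-trivial semisimple complex Hopf algebra which is biperfect, meaning that neither it nor its dual has a non-trivial group-like element. They asked whether non-semisimple examples exist, and whether there are analogues among Lie bialgebras. We answer both questions affirmatively. We characterise the Yetter--Drinfeld post-Hopf algebras, in the sense of Sciandra, whose bicrossproduct is biperfect, and we build infinitely many for which it is biperfect and not semisimple. A Lie-theoretic variant of the construction gives a biperfect Lie bialgebra of dimension $12$, and we prove that this is the least possible positive dimension. From it we obtain a quasitriangular Lie bialgebra with injective cocommutator and a solution of the classical Yang--Baxter equation in $M_{19}(\CC)\ot M_{19}(\CC)$ with a finite group of symmetries, which settles two more questions of the same authors. We also exhibit a semisimple biperfect Hopf algebra of dimension $40320$. The smallest non-trivial one previously known has dimension $41287680$.
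\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent A finite-dimensional complex Hopf algebra $B$ is \emph{perfect} if the counit is its only character, and \emph{biperfect} if both $B$ and $B^{*}$ are perfect. Many classification arguments begin by producing a non-trivial group-like element in $B$ or in $B^{*}$, and biperfect Hopf algebras are exactly those for which this is impossible. The first example of dimension greater than one is due to Etingof, Gelaki, Guralnick and Saxl \cite{EGGS}. It is the bicrossproduct attached to an exact factorisation of the Mathieu group $M_{24}$ into two perfect self-normalising subgroups, so it is semisimple of dimension $244823040$. Their paper ends with the following problems \cite[Question 4.1]{EGGS}, which we number as in the arXiv version of December 1999.
\begin{itemize}
\item[(Q1)] Can a biperfect Hopf algebra fail to be semisimple?
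\item[(Q2)] Can a non-trivial one have dimension smaller than $|M_{24}|$?
\item[(Q3)] Is there a finite-dimensional Lie bialgebra $\fg\neq0$ which is \emph{biperfect}, in the sense that the Lie algebras $\fg$ and $\fg^{*}$ are perfect?
\item[(Q4)] Can the cocommutator of a non-zero quasitriangular Lie bialgebra be injective?
\item[(Q5)] Can a solution of the classical Yang--Baxter equation in $M_{n}(\CC)\ot M_{n}(\CC)$ have finite stabiliser in $\mathrm{PGL}_{n}(\CC)$? (We disregard the vacuous case $n=1$.)
\end{itemize}
Exact factorisations into perfect self-normalising subgroups were further studied in \cite{LWX,GLWX}. In particular, Guralnick, Li, Wang and Xia answered (Q2) with examples of dimension $41287680$, and proved that exact factorisations of groups give nothing smaller \cite[Example 9.1 and Theorem 9.2]{GLWX}. All these Hopf algebras are semisimple. As far as we know, the other four questions have remained open.
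\vskip 10pt

\noindent In this paper we give positive answers to (Q1), (Q3), (Q4) and (Q5), and we improve the known answer to (Q2) by a factor of $1024$. Our answer to (Q1) is phrased in the framework of Sciandra \cite{Sc}, which builds on his work with Ferri \cite{FS}. The link between post-Hopf algebras and matched pairs, found in \cite{LST} for cocommutative Hopf algebras, survives without cocommutativity once the underlying Hopf algebra is allowed to live in a category of Yetter--Drinfeld modules. We use bosonisation to adjoin nilpotent generators to a post-group, without losing the matched pair and without creating characters or group-like elements.

The paper is arranged as follows. Section \ref{sec:prelim} collects the results we rely on. In Section \ref{sec:hopf} we show that the bicrossproduct of a Yetter--Drinfeld post-Hopf algebra is biperfect exactly when the subadjacent Hopf algebra is perfect and neither of the two actions fixes a non-trivial group-like element (Proposition \ref{prop:criterion}). We then attach Yetter--Drinfeld post-Hopf algebras to bimodules over finite groups, and a bimodule over $\mathrm{SL}_{2}(\FF_{4})$ settles (Q1) (Theorem \ref{thm:nonss}). The section closes with the example of dimension $40320$ (Theorem \ref{thm:40320}), which comes from a separate argument with a non-exact factorisation. In Section \ref{sec:lie} we imitate the bimodule construction inside a quadratic Lie algebra. This gives a biperfect Lie bialgebra of dimension $12$ and settles (Q3) and (Q4) (Theorem \ref{thm:lie12} and Corollary \ref{cor:Q4}). We prove that $12$ cannot be lowered (Theorem \ref{thm:min}), and finally we settle (Q5) (Theorem \ref{thm:cybe}).
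\vskip 10pt

\noindent\textit{Notations and conventions}. Hopf algebras and Lie algebras are finite-dimensional over $\CC$, and groups are finite except in Lemma \ref{lem:top}. We write $\Delta(a)=a_{1}\ot a_{2}$ for a comultiplication, $\epsilon$ for a counit and $G(H)$ for the set of group-like elements of $H$. A character of an algebra is an algebra map to $\CC$, so the characters of $H^{*}$ are the evaluations at elements of $G(H)$. A subspace $L$ of a space with a non-degenerate symmetric or alternating form is Lagrangian if $L=L^{\perp}$.

\section{Preliminaries}\label{sec:prelim}

\noindent Our general references are \cite{Ma,Ra} for Hopf algebras, \cite{EGNO} for tensor categories and \cite{ES} for Lie bialgebras.\medskip

\noindent\textbf{Matched pairs and Yetter--Drinfeld post-Hopf algebras}. Let $(H,\bullet,1,\Delta,\epsilon,T)$ be a Hopf algebra. A \emph{matched pair of actions} on $H$ \cite{FS} consists of a left action $\rh$ and a right action $\lh$ of $H$ on itself which form a matched pair of Hopf algebras \cite[Definition 7.2.1]{Ma} and satisfy
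\begin{equation}\label{eq:mpa}
a\bullet b=(a_{1}\rh b_{1})\bullet(a_{2}\lh b_{2}).
\end{equation}

A \emph{Yetter--Drinfeld post-Hopf algebra} $(H,\rh)$ is an algebra $(H,\cdot,1)$ which is also a coalgebra, together with a convolution inverse $S$ of the identity and a coalgebra map $\rh\colon H\ot H\to H$ such that
\[
a\rh(b\cdot c)=(a_{1}\rh b)\cdot(a_{2}\rh c),\qquad a\rh(b\rh c)=\big(a_{1}\cdot(a_{2}\rh b)\big)\rh c.
\]
The map $\Delta$ need not be multiplicative. It is subject instead to a twisted rule, which can be found with the remaining axioms in \cite[Section 3]{Sc}. We only use the axioms through the next theorem, which may serve as a definition.

\begin{theorem}[{\cite[Section 3.1]{Sc}, see also \cite{FS}}]\label{thm:Sc}
Let $(H,\rh)$ be a Yetter--Drinfeld post-Hopf algebra. The product $a\bullet b:=a_{1}\cdot(a_{2}\rh b)$ makes the coalgebra $H$ a Hopf algebra $H_{\rh}$, called the subadjacent Hopf algebra, and $(H,\cdot)$ is a Hopf algebra in ${}^{H_{\rh}}_{H_{\rh}}\mathcal{YD}$ for the action $\rh$ and the adjoint coaction. If $T$ is the antipode of $H_{\rh}$, then $\rh$ and $a\lh b:=T(a_{1}\rh b_{1})\bullet a_{2}\bullet b_{2}$ form a matched pair of actions on $H_{\rh}$.

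Every matched pair of actions on a Hopf algebra comes from exactly one Yetter--Drinfeld post-Hopf algebra, given by $a\cdot b=a_{1}\bullet(T(a_{2})\rh b)$ and $S(a)=a_{1}\rh T(a_{2})$.
\end{theorem}

We will produce matched pairs of actions by the following known device, see \cite[Section 3]{Li}.

\begin{lemma}\label{lem:sections}
Let $i,j\colon H\to D$ and $p\colon D\to H$ be Hopf algebra maps with $pi=pj=\mathrm{Id}_{H}$. Suppose that $H\ot H\to D$, $a\ot b\mapsto i(a)j(b)$, is bijective. Then there is a unique matched pair of actions on $H$ such that $j(a)i(b)=i(a_{1}\rh b_{1})j(a_{2}\lh b_{2})$.
\end{lemma}

\begin{proof}
The formula defines a matched pair by Majid's factorisation theorem \cite[Theorem 7.2.3]{Ma}. Applying $p$ to it gives \eqref{eq:mpa}.
\end{proof}

\noindent\textbf{Bicrossproducts and bosonisations}. Dualising one member of a matched pair yields a bicrossproduct Hopf algebra, see \cite[Sections 6.2 and 7.2]{Ma} or \cite[Section 2.2]{AN}. For the matched pair of a Yetter--Drinfeld post-Hopf algebra $(H,\rh)$ we denote it by $\Bb(H)$. As an algebra, $\Bb(H)=H^{*}\ot H_{\rh}$ is the smash product with cross relation
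\begin{equation}\label{eq:B}
af=(a_{1}\triangleright f)\,a_{2},\qquad\text{where }(a\triangleright f)(b):=f(b\lh a),
\end{equation}
for $a\in H$ and $f\in H^{*}$. Its comultiplication is determined by the fact that the dual algebra $\Bb(H)^{*}=H_{\rh}\ot H^{*}$ is the smash product with cross relation
\begin{equation}\label{eq:Bdual}
fa=a_{1}\,(f\triangleleft a_{2}),\qquad\text{where }(f\triangleleft a)(b):=f(a\rh b).
\end{equation}

A Yetter--Drinfeld module over a group $\Gamma$ is a $\Gamma$-graded representation $V$ such that $\gamma.V_{\delta}=V_{\gamma\delta\gamma^{-1}}$. Suppose that every $\delta$ with $V_{\delta}\neq0$ acts on $V$ as $-\mathrm{Id}$. Then the exterior algebra $\Lambda(V)$ is a Hopf algebra in ${}^{\CC\Gamma}_{\CC\Gamma}\mathcal{YD}$. Its bosonisation $\Lambda(V)\#\CC\Gamma$ is the Hopf algebra generated by $\Lambda(V)$ and $\Gamma$, with
\[
\gamma v\gamma^{-1}=\gamma.v,\qquad\Delta(\gamma)=\gamma\ot\gamma,\qquad\Delta(v)=v\ot1+\delta\ot v\qquad(\gamma\in\Gamma,\ v\in V_{\delta}).
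\]
Its set of group-like elements is $\Gamma$, and $V$ generates a nilpotent ideal.\medskip

\noindent\textbf{Manin triples}. A \emph{Manin triple} $(\fd,\fg_{1},\fg_{2})$ is a Lie algebra $\fd$ with a non-degenerate invariant symmetric form and two Lagrangian subalgebras such that $\fd=\fg_{1}\oplus\fg_{2}$. By a theorem of Drinfeld this is the same as a Lie bialgebra $\fg_{1}$ with dual $\fg_{2}$. If $(e_{k})$ and $(e^{k})$ are dual bases of $\fg_{1}$ and $\fg_{2}$, then $r=\sum_{k}e_{k}\ot e^{k}$ solves the classical Yang--Baxter equation
\[
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0,
\]
and $x\mapsto[x\ot1+1\ot x,r]$ makes $\fd$ a quasitriangular Lie bialgebra. The identity $([x,u],v)=(x,[u,v])$ shows that the normaliser of a Lagrangian subalgebra $\fg$ is $[\fg,\fg]^{\perp}$. Therefore
\begin{equation}\label{eq:selfnorm}
\text{a Lagrangian subalgebra is perfect if and only if it is self-normalising.}
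\end{equation}

\section{Biperfect Hopf algebras}\label{sec:hopf}

\noindent Bicrossproducts of groups which are biperfect are described in \cite[Theorem 2.3]{EGGS}. We begin with the counterpart of that result for Yetter--Drinfeld post-Hopf algebras.

\begin{proposition}\label{prop:criterion}
Let $(H,\rh)$ be a Yetter--Drinfeld post-Hopf algebra. Then $\Bb(H)$ is biperfect if and only if the following conditions hold:
\begin{itemize}
\item[i)] $H_{\rh}$ is perfect;
\item[ii)] if $g\in G(H)$ and $a\rh g=\epsilon(a)g$ for all $a\in H$, then $g=1$;
\item[iii)] if $g\in G(H)$ and $g\lh a=\epsilon(a)g$ for all $a\in H$, then $g=1$.
\end{itemize}
If $H_{\rh}$ is not semisimple, then neither is $\Bb(H)$.
\end{proposition}

\begin{proof}
A character of $\Bb(H)$ restricts to the evaluation at some $g\in G(H)$ on $H^{*}$ and to a character $\chi$ on $H_{\rh}$. By \eqref{eq:B}, a pair $(g,\chi)$ defines a character of $\Bb(H)$ precisely when
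\[
\chi(a)\,g=(g\lh a_{1})\,\chi(a_{2})\qquad\text{for all }a\in H.
\]
Every pair $(1,\chi)$ satisfies this, and a pair $(g,\epsilon)$ satisfies it if and only if $g\lh a=\epsilon(a)g$ for all $a$. Hence $\Bb(H)$ is perfect if and only if i) and iii) hold. In the same way, \eqref{eq:Bdual} shows that $\Bb(H)^{*}$ is perfect if and only if i) and ii) hold. The last claim follows because $fa\mapsto f(1)a$ is a surjective algebra map $\Bb(H)\to H_{\rh}$.
\end{proof}

\begin{remark}
If $H$ is cocommutative, then $H_{\rh}$ is a group algebra and $\Bb(H)$ is semisimple. So Proposition \ref{prop:criterion} can bear on (Q1) only outside the cocommutative setting of \cite{LST}.
\end{remark}

\subsection{Yetter--Drinfeld post-Hopf algebras from bimodules}\label{sub:bimodules}

Let $P$ be a group and $M$ a \emph{$P$-bimodule}, that is, a finite abelian group with commuting left and right actions of $P$ by automorphisms. We let $P$ act on $\widehat{M}=\mathrm{Hom}(M,\CC^{\times})$ by $(g\chi)(u)=\chi(g^{-1}u)$.

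\begin{definition}
A \textbf{sign datum} on $M$ is a finite left $P$-set $\Omega$ with equivariant maps $\Omega\to M$, $\alpha\mapsto z_{\alpha}$, and $\Omega\to\widehat{M}$, $\alpha\mapsto\chi_{\alpha}$, such that
\begin{equation}\label{eq:sign}
z_{\alpha}h=z_{\alpha},\qquad\chi_{\beta}(z_{\alpha})=-1\qquad\text{for all }\alpha,\beta\in\Omega,\ h\in P.
\end{equation}
\end{definition}

Let $\Gamma=M\rtimes P$, with product $(u,g)\bullet(v,h)=(u+gv,gh)$. Given a sign datum, let $V$ be the vector space with basis $(x_{\alpha})_{\alpha\in\Omega}$, and put
\[
\deg x_{\alpha}=(z_{\alpha},1),\qquad(u,g).x_{\alpha}=\chi_{g\alpha}(u)\,x_{g\alpha}.
\]
By equivariance $V$ is a Yetter--Drinfeld module over $\Gamma$, and by \eqref{eq:sign} each $(z_{\alpha},1)$ acts on it as $-\mathrm{Id}$.

\begin{theorem}\label{thm:construction}
For every sign datum $\Omega$ on $M$ there is a Yetter--Drinfeld post-Hopf algebra $H(M,\Omega)$ with subadjacent Hopf algebra $\Lambda(V)\#\CC\Gamma$, whose actions are given on group-like elements by
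\begin{equation}\label{eq:actions}
(u,g)\rh(v,h)=(gv+u-uh,\,h),\qquad(u,g)\lh(v,h)=(h^{-1}uh,\,h^{-1}gh).
\end{equation}
\end{theorem}

\begin{proof}
Let $P\times P$ act on $M\oplus M$ by $(g,h)(k,u)=(gkh^{-1},gu)$. Let $\Sigma$ be the corresponding semidirect product, whose elements we write as $(k,u;g,h)$. The maps
\begin{equation}\label{eq:ijp}
i(u,g)=(0,u;g,g),\qquad j(u,g)=(u,u;g,1),\qquad p(k,u;g,h)=(u,g)
\end{equation}
are group homomorphisms $i,j\colon\Gamma\to\Sigma$ and $p\colon\Sigma\to\Gamma$ with $pi=pj=\mathrm{Id}$. Since $i(\Gamma)\cap j(\Gamma)=1$ and $|\Sigma|=|\Gamma|^{2}$, we have $\Sigma=i(\Gamma)j(\Gamma)$.

Take two copies $V'$ and $V''$ of $V$, with bases $(x'_{\alpha})$ and $(x''_{\alpha})$. Let $\Sigma$ act on both through $p$, and set
\[
\deg x'_{\alpha}=i(z_{\alpha},1)=(0,z_{\alpha};1,1),\qquad\deg x''_{\alpha}=j(z_{\alpha},1)=(z_{\alpha},z_{\alpha};1,1).
\]
Conjugation by $(k,u;g,h)$ sends these degrees to $(0,gz_{\alpha};1,1)$ and $(gz_{\alpha}h^{-1},gz_{\alpha};1,1)$. By \eqref{eq:sign}, these are the degrees of $x'_{g\alpha}$ and $x''_{g\alpha}$. So $V'\oplus V''$ is a Yetter--Drinfeld module over $\Sigma$. Each of its degrees is mapped by $p$ to some $(z_{\alpha},1)$, hence acts as $-\mathrm{Id}$. We may therefore form the Hopf algebras
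\[
H=\Lambda(V)\#\CC\Gamma,\qquad D=\Lambda(V'\oplus V'')\#\CC\Sigma.
\]
Extend \eqref{eq:ijp} by $i(x_{\alpha})=x'_{\alpha}$, $j(x_{\alpha})=x''_{\alpha}$ and $p(x'_{\alpha})=p(x''_{\alpha})=x_{\alpha}$. These assignments respect actions and degrees, so they define Hopf algebra maps $i,j\colon H\to D$ and $p\colon D\to H$, and $pi=pj=\mathrm{Id}_{H}$. As $V''$ is stable under $\Sigma$,
\[
i(H)j(H)=\Lambda(V')\,i(\Gamma)\,\Lambda(V'')\,j(\Gamma)=\Lambda(V')\,\Lambda(V'')\,i(\Gamma)\,j(\Gamma)=D.
\]
Moreover $\dim D=(\dim H)^{2}$. Thus Lemma \ref{lem:sections} gives a matched pair of actions on $H$, and Theorem \ref{thm:Sc} gives the required Yetter--Drinfeld post-Hopf algebra. Finally, \eqref{eq:actions} follows from
\[
j(u,g)\,i(v,h)=(u,\,u+gv;\,gh,\,h)=i(gv+u-uh,\,h)\;j(h^{-1}uh,\,h^{-1}gh).\qedhere
\]
\end{proof}

\begin{remark}
The relations of $D$ also give $\gamma\rh x_{\alpha}=\gamma.x_{\alpha}$ and $x_{\alpha}\rh a=0$ for $\gamma\in\Gamma$ and $a\in H$. By Theorem \ref{thm:Sc}, the product $\cdot$ of $H(M,\Omega)$ then satisfies
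\[
(u,g)\cdot(v,h)=(uh+v,gh),\qquad\gamma\cdot x_{\alpha}=x_{\alpha}\cdot\gamma,\qquad x_{\alpha}\cdot x_{\beta}=-x_{\beta}\cdot x_{\alpha}.
\]
So the two group laws on $G(H)$ are the semidirect products for the left and the right action on $M$. For skew braces of this kind, compare \cite{CGRV,Tr}. If $\Omega\neq\emptyset$, then $(H,\cdot,\Delta)$ is not an ordinary bialgebra, since $x_{\alpha}\cdot x_{\alpha}=0$ while $\Delta(x_{\alpha})$ has non-zero square in the tensor product algebra. For $P=1$, $M=\mathbb{Z}/2$ and $|\Omega|=n$ we recover the transmutation of $E(n)$ with zero matrix of parameters from \cite[Section 3.2]{Sc}.
\end{remark}

\begin{corollary}\label{cor:bimodule}
Let $P$ be a perfect group with trivial centre and $M$ a $P$-bimodule such that:
\begin{itemize}
\item[a)] $M$ is generated by the elements $gu-u$, for $g\in P$ and $u\in M$;
\item[b)] if $gu=u$ for all $g\in P$, then $u=0$;
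\item[c)] if $gu=ug$ for all $g\in P$, then $u=0$;
\item[d)] the right action is faithful.
\end{itemize}
Then $\Bb(H(M,\Omega))$ is biperfect for every sign datum $\Omega$. It has dimension $(2^{|\Omega|}|M||P|)^{2}$, and it is not semisimple if $\Omega\neq\emptyset$.
\end{corollary}

\begin{proof}
We check the conditions of Proposition \ref{prop:criterion}. By a), the group $\Gamma$ is perfect. Characters vanish on the nilpotent elements $x_{\alpha}$, so i) holds.

Let $(v,h)$ be invariant under $\rh$. Acting with $(u,1)$ in \eqref{eq:actions} gives $uh=u$ for all $u$, so $h=1$ by d). Acting with $(0,g)$ gives $gv=v$ for all $g$, so $v=0$ by b). This proves ii).

If $(u,g)$ is invariant under $\lh$, then $g$ is central and $hu=uh$ for all $h$. Hence $g=1$, and $u=0$ by c). This proves iii).

If $\Omega\neq\emptyset$, then $\Lambda(V)\#\CC\Gamma$ has a non-zero nilpotent ideal, so it is not semisimple.
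\end{proof}

\subsection{Examples of non-semisimple biperfect Hopf algebras}\label{sub:examples}

A non-empty sign datum forces the left module $M$ to have a trivial composition factor, whereas a) and b) forbid trivial quotients and trivial submodules. Binary quartic forms in characteristic two meet both demands.

Write $\FF_{4}=\{0,1,\zeta,\zeta^{2}\}$ and let $P=\mathrm{SL}_{2}(\FF_{4})$, a simple group of order $60$. It acts on polynomials by $(gf)(X,Y)=f((X,Y)g)$. We use the elements
\[
t=\begin{pmatrix}\zeta&0\\0&\zeta^{2}\end{pmatrix},\qquad e=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Thus $e$ fixes $X$ and sends $Y$ to $X+Y$. Consider two bimodules.
\begin{itemize}
\item $M'$ is the space of $2\times2$ matrices over $\FF_{4}$. An element $g$ acts on the left by $m\mapsto gm$ and on the right by $m\mapsto m\bar{g}$, where $\bar{g}$ is obtained by squaring the entries of $g$.
\item $M''$ is the space of forms of degree $4$ in $\FF_{4}[X,Y]$, with the above left action and the trivial right action.
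\end{itemize}

\begin{lemma}\label{lem:quartics}
The bimodule $M=M'\oplus M''$ has order $2^{18}$, satisfies conditions a)--d) of Corollary \ref{cor:bimodule}, and carries a sign datum with $10$ elements.
\end{lemma}

\begin{proof}
The summands have dimensions $4$ and $5$ over $\FF_{4}$, and d) already holds on $M'$. Conditions a)--c) can be checked on each summand.

On $M'$, conditions a) and b) hold because $t-1$ is invertible. Suppose that $gm=m\bar{g}$ for all $g$. Taking $g=t$ shows that the diagonal entries of $m$ vanish. Taking for $g$ the matrix $e$ and its transpose then shows that the other two entries vanish. So c) holds.

On $M''$, conditions b) and c) coincide. The element $t$ multiplies $X^{k}Y^{4-k}$ by $\zeta^{2-k}$. Hence its fixed vectors are the multiples of $z:=X^{2}Y^{2}$, and the image of $t-1$ is spanned by the other four monomials. Now
\[
ez-z=X^{4},\qquad e(XY^{3})-XY^{3}=X^{4}+X^{3}Y+z.
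\]
The first equality gives b). The second gives a), since the subgroup generated by the elements $gu-u$ is an $\FF_{4}$-subspace.

Choose a character $\theta\colon(\FF_{4},+)\to\{\pm1\}$ with $\theta(1)=-1$. Define $\chi\in\widehat{M}$ by letting $\chi(m,f)$ be the value of $\theta$ on the coefficient of $X^{2}Y^{2}$ in $f$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in P$ we have $ad+bc=1$, so
\[
gz=(aX+cY)^{2}(bX+dY)^{2}=(ab)^{2}X^{4}+X^{2}Y^{2}+(cd)^{2}Y^{4}.
\]
Therefore $(g\chi)(g'z)=\chi(g^{-1}g'z)=-1$ for all $g,g'\in P$. As the right action on $M''$ is trivial, the orbit of $(z,\chi)$ in $M\times\widehat{M}$ is a sign datum. The same formula shows that the stabiliser of $z$ is the group of the six monomial matrices in $P$. These also fix $\chi$, so the orbit has $10$ elements.
\end{proof}

We can now answer (Q1).

\begin{theorem}\label{thm:nonss}
For every integer $k\geq1$ there is a non-semisimple biperfect complex Hopf algebra of dimension $3600\cdot2^{36+20k}$.
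\end{theorem}

\begin{proof}
The disjoint union $\Omega$ of $k$ copies of the sign datum of Lemma \ref{lem:quartics} is again a sign datum. Apply Corollary \ref{cor:bimodule} to $H(M,\Omega)$.
\end{proof}

\begin{remark}
The Drinfeld double of a biperfect Hopf algebra is biperfect \cite[Section 1]{EGGS}, and Hopf subalgebras of semisimple Hopf algebras are semisimple. Hence the doubles of our examples are quasitriangular, biperfect and not semisimple.
\end{remark}

\subsection{A semisimple example of dimension 40320}

To go below the bound of \cite{GLWX} one has to give up exact factorisations. We use instead Ostrik's description of fibre functors on group-theoretical categories \cite{Os}. This subsection does not depend on the previous constructions.

\begin{proposition}\label{prop:nonexact}
Let $G=K_{1}K_{2}$, where $K_{1}$ and $K_{2}$ are perfect self-normalising subgroups. Suppose there is $\psi\in Z^{2}(K_{1},\CC^{\times})$ such that the twisted group algebra $\CC_{\psi}[K_{1}\cap K_{2}]$ is simple. Then there is a semisimple biperfect Hopf algebra of dimension $|G|$.
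\end{proposition}

\begin{proof}
Consider the algebras $R_{1}=\CC_{\psi}[K_{1}]$ and $R_{2}=\CC[K_{2}]$ in the category of $G$-graded vector spaces. Let $\mathcal{C}_{i}$ be the fusion category of $R_{i}$-bimodules, which has Frobenius--Perron dimension $|G|$. The category $\mathcal{M}$ of $(R_{1},R_{2})$-bimodules is a module category over $\mathcal{C}_{1}$ whose dual category is $\mathcal{C}_{2}$, up to reversing the tensor product \cite[Section 7.12]{EGNO}.

There is only one $(K_{1},K_{2})$-double coset. So, by \cite[Proposition 3.1]{Os}, the simple objects of $\mathcal{M}$ correspond to the simple $\CC_{\psi}[K_{1}\cap K_{2}]$-modules, and there is just one. Thus $\mathcal{M}$ defines a fibre functor, and $\mathcal{C}_{1}\simeq\mathrm{Rep}\,B$ for a semisimple Hopf algebra $B$ of dimension $|G|$. Moreover $\mathcal{C}_{2}\simeq\mathrm{Rep}\,B^{*}$, up to reversing the tensor product \cite[Example 7.12.26]{EGNO}.

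It remains to see that an invertible object $Z$ of $\mathcal{C}_{i}$ is trivial. As a right module, $Z$ is the image of the simple module $R_{i}$ under the autoequivalence $-\ot_{R_{i}}Z$. So it is simple, and its support is a single coset $gK_{i}$. The support is stable under left multiplication by $K_{i}$, hence $g$ normalises $K_{i}$ and $g\in K_{i}$. The bimodules supported on $K_{i}$ form a fusion category equivalent to $\mathrm{Rep}\,K_{i}$. It has no non-trivial invertible object, because $K_{i}$ is perfect.
\end{proof}

\begin{theorem}\label{thm:40320}
There is a semisimple biperfect Hopf algebra of dimension $40320$.
\end{theorem}

\begin{proof}
Let $A_{8}\cong\mathrm{GL}_{4}(\FF_{2})$ act on $U=\FF_{2}^{4}$. The subgroup $A_{7}$ is $2$-transitive on the $15$ non-zero vectors, with point stabiliser $Q\cong\mathrm{PSL}_{2}(\FF_{7})$, see \cite{Atlas}. We apply Proposition \ref{prop:nonexact} to $G=U\rtimes A_{7}$, which has order $40320$.

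Put $K_{2}=U\rtimes Q$. This subgroup is maximal and not normal, hence self-normalising. The orbits of $Q$ on non-zero vectors have sizes $1$ and $14$, so $Q$ stabilises no hyperplane. Therefore $[Q,U]=U$ and $K_{2}$ is perfect.

To define $K_{1}$, let $A_{5}$ be the alternating group on $\{1,\dots,5\}$. It commutes with $c=(6\,7\,8)$. An element of order $5$ acts irreducibly on $U$, so its commutant is a field, and $c$ generates a subfield $\FF_{4}$ of $\mathrm{End}(U)$. This identifies $U$ with $\FF_{4}^{2}$ and $A_{5}$ with $\mathrm{SL}_{2}(\FF_{4})$. The normaliser of $A_{5}$ in $A_{7}$ is $A_{5}\cup A_{5}\sigma$, where $\sigma=(1\,2)(6\,7)$. Since $\sigma$ inverts $c$, its action on the $\FF_{4}$-vector space $H^{1}(A_{5},U)$ is semilinear with respect to the non-trivial automorphism of $\FF_{4}$.

This space is non-zero. Indeed, in the notation of Subsection \ref{sub:examples}, the binary quadratic forms are an extension of the trivial module $\FF_{4}$ by $\langle X^{2},Y^{2}\rangle$. Squaring identifies this submodule with $U$ as an $\FF_{2}[A_{5}]$-module. The extension does not split, because the quadratic forms fixed by $t$ are the multiples of $XY$, and $e$ does not fix $XY$.

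By semilinearity there is a $1$-cocycle $f\colon A_{5}\to U$ whose class is not fixed by $\sigma$. Let
\[
K_{1}=\{(f(g),g)\mid g\in A_{5}\}\cong A_{5}.
\]
If $(u,s)$ normalises $K_{1}$, then $s$ normalises $A_{5}$ and fixes the class of $f$. As $A_{5}$ acts trivially on its own cohomology, this forces $s\in A_{5}$. Multiplying by an element of $K_{1}$, we may assume that $s=1$. Then $[u,K_{1}]\subseteq U\cap K_{1}=1$, so $u$ is fixed by $A_{5}$ and $u=0$. Hence $K_{1}$ is perfect and self-normalising.

The group $K_{1}$ acts on $G/K_{2}$ as $\mathrm{SL}_{2}(\FF_{4})$ acts on $\FF_{4}^{2}\setminus\{0\}$. This action is transitive, so $G=K_{1}K_{2}$, and $K_{1}\cap K_{2}$ is a Sylow $2$-subgroup of $K_{1}$, of order $4$. Let $\psi$ be a $\{\pm1\}$-valued cocycle defining the double cover $\mathrm{SL}_{2}(\FF_{5})\to A_{5}$. The preimage of $K_{1}\cap K_{2}$ in this cover is a quaternion group, so $\CC_{\psi}[K_{1}\cap K_{2}]\cong M_{2}(\CC)$.
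\end{proof}

\begin{remark}
We do not know whether $40320$ is the least dimension of a non-trivial biperfect Hopf algebra. Nor do we know whether a non-trivial one can have odd dimension. It would have to be semisimple \cite[Remark 4.2]{EGGS}.
\end{remark}

\section{Biperfect Lie bialgebras}\label{sec:lie}

\noindent In \eqref{eq:ijp}, one factor consists of the diagonal of $P\times P$ and a summand of $M\oplus M$, while the other consists of the first copy of $P$ and a graph. We now reproduce this pattern inside a double extension in the sense of Medina and Revoy \cite{MR}.

Write $V_{k}$ for the $k$-dimensional irreducible $\fsl_{2}$-module. Let $\omega$ be an invariant symplectic form on $V_{2}$ and $b$ a non-degenerate invariant symmetric form on $V_{3}$. Put $\fs=\fsl_{2}\times\fsl_{2}$ and
\[
E=V_{2}\ot(V_{3}\oplus V_{3}),
\]
where the first factor of $\fs$ acts on $V_{2}$ and the second on $V_{3}$. The formula
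\[
\big(v\ot(w,w'),\,v'\ot(u,u')\big)=\omega(v,v')\big(b(w,u')-b(w',u)\big)
\]
defines a non-degenerate invariant symmetric form on $E$. Let $\fn=E\oplus\fs^{*}$ be the two-step nilpotent Lie algebra in which $\fs^{*}$ is central and $[e,e']\in\fs^{*}$ is the functional $y\mapsto(ye,e')$, for $e,e'\in E$. The double extension is $\fd=\fs\ltimes\fn$, with the non-degenerate invariant form
\[
(y+e+\xi,\,y'+e'+\xi')=\xi(y')+\xi'(y)+(e,e').
\]

Fix an orthonormal basis of $V_{3}$, so that $\fsl_{2}$ acts by antisymmetric matrices. Let $\tau$ be a diagonal matrix with three distinct entries, and define
\begin{align*}
\fa_{1}&=\{(y,y)\mid y\in\fsl_{2}\},&L_{1}&=V_{2}\ot(0\oplus V_{3}),\\
\fa_{2}&=\fsl_{2}\times0,&L_{2}&=V_{2}\ot\{(w,\tau w)\mid w\in V_{3}\}.
\end{align*}
Finally, let $\fg_{i}=\fa_{i}\oplus L_{i}\oplus\fa_{i}^{\circ}$, where $\fa_{i}^{\circ}\subseteq\fs^{*}$ is the annihilator of $\fa_{i}$.

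\begin{theorem}\label{thm:lie12}
The triple $(\fd,\fg_{1},\fg_{2})$ is a Manin triple, and $\fg_{1}$ and $\fg_{2}$ are perfect. Hence there is a biperfect Lie bialgebra of dimension $12$.
\end{theorem}

\begin{proof}
The subspace $L_{i}$ is $\fa_{i}$-stable and Lagrangian in $E$; for $L_{2}$ this uses the symmetry of $\tau$. It follows that the annihilator of $[L_{i},L_{i}]$ in $\fs$ is the stabiliser of $L_{i}$. In particular $[L_{i},L_{i}]\subseteq\fa_{i}^{\circ}$. Thus $\fg_{i}$ is an isotropic subalgebra of dimension $3+6+3=12$. From $\fs=\fa_{1}\oplus\fa_{2}$ and $E=L_{1}\oplus L_{2}$ we get $\fd=\fg_{1}\oplus\fg_{2}$.

As an $\fa_{1}$-module, $\fg_{1}\cong V_{3}\oplus(V_{2}\oplus V_{4})\oplus V_{3}$. There is no trivial summand, so $\fg_{1}=[\fa_{1},\fg_{1}]$.

Similarly, $[\fa_{2},\fg_{2}]$ contains $\fa_{2}\oplus L_{2}$. An element $(0,y)$ stabilises $L_{2}$ only if the antisymmetric matrix $y$ commutes with $\tau$, that is, only if $y=0$. So the stabiliser of $L_{2}$ is $\fa_{2}$, and $[L_{2},L_{2}]=\fa_{2}^{\circ}$. Hence $\fg_{2}$ is perfect.
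\end{proof}

As observed in \cite[Remark 4.2]{EGGS}, a positive answer to (Q3) gives one to (Q4).

\begin{corollary}\label{cor:Q4}
The $24$-dimensional quasitriangular Lie bialgebra $\fd$ has injective cocommutator.
\end{corollary}

\begin{proof}
If $[x\ot1+1\ot x,r]=0$, then $x$ normalises the spans $\fg_{1}$ and $\fg_{2}$ of the two legs of $r$. By \eqref{eq:selfnorm}, $x\in\fg_{1}\cap\fg_{2}=0$.
\end{proof}

\subsection{The least dimension of a biperfect Lie bialgebra}

In this subsection only, $(\fd,\fg_{1},\fg_{2})$ is an arbitrary Manin triple in which $\fg_{1}$ and $\fg_{2}$ are perfect of dimension $n>0$. Then $\fd$ is perfect too, so the radicals $\fn$ of $\fd$ and $\fn_{i}$ of $\fg_{i}$ are nilpotent. We denote Levi subalgebras of $\fd$ and $\fg_{i}$ by $\fs$ and $\fs_{i}$. The next lemma follows the topological approach to factorisations of Lie groups due to Onishchik \cite{On}.

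\begin{lemma}\label{lem:top}
We have $\dim\fs=\dim\fs_{1}+\dim\fs_{2}$ and $\fn^{\perp}\subseteq\fn$.
\end{lemma}

\begin{proof}
As $\fn$ is nilpotent, $\fd$ is the Lie algebra of a connected and simply connected linear algebraic group $G$. Perfect subalgebras are algebraic \cite[Corollary 7.9]{Bo}, so $\fg_{i}$ is the Lie algebra of a closed connected subgroup $G_{i}$. None of these groups has a non-trivial character.

Let $\lambda_{i}$ span $\Lambda^{n}\fg_{i}$. The regular map
\[
G\to\Lambda^{2n}\fd,\qquad x\mapsto\lambda_{1}\wedge\mathrm{Ad}(x)\lambda_{2},
\]
is then constant on each double coset $G_{1}xG_{2}$. It is non-zero on $G_{1}G_{2}$, which is dense, so it vanishes nowhere. Hence all double cosets are open, and $G=G_{1}G_{2}$. The multiplication $G_{1}\times G_{2}\to G$ is therefore a covering with fibre $G_{1}\cap G_{2}$. Since $G$ is simply connected, it is a homeomorphism.

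The groups $G$ and $G_{i}$ retract onto their maximal compact subgroups, which are closed orientable manifolds of dimensions $\dim\fs$ and $\dim\fs_{i}$. Comparing the top degrees of non-zero homology gives the first claim.

The groups $G_{i}$ are simply connected, so by the K\"unneth formula the restriction map $H^{3}(G,\CC)\to H^{3}(G_{1},\CC)\oplus H^{3}(G_{2},\CC)$ is bijective. The closed bi-invariant $3$-form $([x,y],z)$ vanishes on $G_{1}$ and on $G_{2}$, so it is exact on $G$. An exact bi-invariant form on a compact connected group is zero. Restricting to a compact real form of $\fs$, we get $(\fs,\fs)=([\fs,\fs],\fs)=0$.

Consequently $\fs\cap\fn^{\perp}\subseteq(\fs+\fn)^{\perp}=0$. So $\fs$ embeds in the quotient of $\fd$ by the ideal $\fn^{\perp}$, where it meets the solvable image of $\fn$ trivially. Thus $\fs$ embeds in $\fd/(\fn+\fn^{\perp})$, which forces $\fn^{\perp}\subseteq\fn$.
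\end{proof}

The $\fd$-module $E=\fn/\fn^{\perp}$ inherits a non-degenerate invariant form, and
\begin{equation}\label{eq:dim}
2n=2\dim\fs+\dim E.
\end{equation}
We view $E$ as a module over $\fd/\fn$ through a Levi subalgebra. Its isomorphism class does not depend on the choice, since $\fn$ acts trivially on its composition factors. The image $L_{i}$ of $\fg_{i}\cap\fn$ in $E$ is $\fs_{i}$-stable. It is Lagrangian, because
\[
\big((\fg_{i}\cap\fn)+\fn^{\perp}\big)^{\perp}=(\fg_{i}+\fn^{\perp})\cap\fn=(\fg_{i}\cap\fn)+\fn^{\perp}.
\]
Call an index $i$ \emph{special} if $\fn_{i}\subseteq\fn$ and $\fg_{i}$ has zero projection to some simple factor $\ft\cong\fsl_{2}$ of $\fd/\fn$.

\begin{lemma}\label{lem:special}
Let $i$ be special. Choose $\fs\supseteq\fs_{i}$ and regard $\ft$ as an ideal of $\fs$. Then no non-zero element of $\ft$ stabilises the subspace $[\fs_{i},L_{i}]$ of $E$.
\end{lemma}

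\begin{proof}
Note that $[\ft,\fs_{i}]=0$ and $\fn_{i}=\fg_{i}\cap\fn$. Suppose that $y\in\ft$ stabilises $[\fs_{i},L_{i}]$, and let $u\in[\fs_{i},\fn_{i}]$. The class of $[y,u]$ in $E$ lies in $L_{i}$, so $[y,u]$ is orthogonal to $\fn_{i}$. It is also orthogonal to $\fs_{i}$, by invariance of the form. Hence $[y,u]\in\fg_{i}^{\perp}=\fg_{i}$.

Since $\fg_{i}$ is perfect, $\fn_{i}=[\fs_{i},\fn_{i}]+[\fn_{i},\fn_{i}]$. As $\fn_{i}$ is nilpotent, it follows that $\fs_{i}$ and $[\fs_{i},\fn_{i}]$ generate $\fg_{i}$. So $y$ normalises $\fg_{i}$, and $y\in\fg_{i}$ by \eqref{eq:selfnorm}. But $\fg_{i}$ has zero projection to $\ft$, so $y=0$.
\end{proof}

\begin{theorem}\label{thm:min}
The least dimension of a non-zero biperfect complex Lie bialgebra is $12$.
\end{theorem}

\begin{proof}
In view of Theorem \ref{thm:lie12}, we assume that $n\leq11$ and seek a contradiction. Both $\fs_{i}$ are non-zero. By Lemma \ref{lem:top} and \eqref{eq:dim}, their dimensions are $(3,3)$, $(3,6)$ or $(3,8)$, in some order. Accordingly, $\fs$ is $\fsl_{2}^{2}$, $\fsl_{2}^{3}$ or $\fsl_{2}\times\fsl_{3}$.

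\emph{Step 1: some index is special.} The projection of $\fg_{i}$ to a factor $\fsl_{2}$ of $\fd/\fn$ has perfect image. So it is zero or surjective, and in both cases it kills $\fn_{i}$. If $\fs=\fsl_{2}\times\fsl_{3}$, take $i$ with $\fs_{i}\cong\fsl_{3}$. Then $\fg_{i}$ has no quotient $\fsl_{2}$, so its image in $\fd/\fn$ is the factor $\fsl_{3}$, and $i$ is special.

Now let $\fs=\fsl_{2}^{m}$ with $m\in\{2,3\}$, and say $\fs_{1}\cong\fsl_{2}$ and $\fs_{2}\cong\fsl_{2}^{m-1}$. Both $\fn_{i}$ lie in $\fn$, so the images of $\fs_{1}$ and $\fs_{2}$ span $\fd/\fn$. If neither index is special, both $\fs_{i}$ project onto all $m$ factors. Two of the projections of $\fs_{2}$ have the same kernel. In the product of those two factors, the images of $\fs_{1}$ and $\fs_{2}$ are graphs of automorphisms of $\fsl_{2}$. Every automorphism of $\fsl_{2}$ fixes a non-zero vector, so the two graphs meet non-trivially and cannot span the product. This is a contradiction.

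\emph{Step 2: the module $E$.} Let $i$ be special and choose $\fs$ as in Lemma \ref{lem:special}. If $\dim\fs\geq9$, then $\dim E\leq4$ by \eqref{eq:dim}, so the Lagrangian subspaces of $E$ form a variety of dimension at most $1$. Some non-zero element of $\ft$ then stabilises $L_{i}$, and hence $[\fs_{i},L_{i}]$, against Lemma \ref{lem:special}. Therefore $\fs=\fs_{i}\times\ft\cong\fsl_{2}^{2}$ and $\dim E\leq10$.

Decompose into isotypic components under $\fs_{i}$:
\[
E=\bigoplus_{k\geq1}V_{k}\ot Y_{k},\qquad L_{i}=\bigoplus_{k\geq1}V_{k}\ot X_{k}.
\]
Each $Y_{k}$ is a $\ft$-module with a non-degenerate invariant form, alternating for even $k$ and symmetric for odd $k$. The subspace $X_{k}\subseteq Y_{k}$ is Lagrangian, so $\dim Y_{k}$ is even. Lemma \ref{lem:special} says that no non-zero element of $\ft$ stabilises all the $X_{k}$ with $k\geq2$.

From $\sum_{k}k\dim Y_{k}\leq10$ we see that $\dim Y_{k}\leq2$ for $k\geq3$, that $Y_{k}=0$ for $k\geq6$, and that one of $Y_{2}$ and $Y_{4}$ is zero. An orthogonal $\ft$-module of dimension at most $2$ is trivial. So if $\dim Y_{2}\leq2$, then $\ft$ acts non-trivially on at most one $Y_{k}$ with $k\geq2$. That module is a plane, in which the line $X_{k}$ has non-zero stabiliser, a contradiction. Hence
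\begin{equation}\label{eq:four}
\dim Y_{2}=4,\qquad Y_{k}=0\ \text{ for }k\geq3,\qquad Y_{1}\text{ is a trivial module}.
\end{equation}
The symplectic module $Y_{2}$ is non-trivial, so it is $V_{4}$, $V_{2}\oplus V_{1}\oplus V_{1}$ or $V_{2}\oplus V_{2}$. In the last case $\Lambda^{2}Y_{2}$ is the sum of the adjoint module and a trivial one. Then a non-zero element of $\ft$ kills the line $\Lambda^{2}X_{2}$ and so stabilises $X_{2}$, which is excluded. Thus, up to trivial summands,
\begin{equation}\label{eq:two}
E\cong V_{2}\ot V_{4}\qquad\text{or}\qquad E\cong V_{2}\ot(V_{2}\oplus V_{1}\oplus V_{1}).
\end{equation}

\emph{Step 3: the other index $j$.} The image of $\fs_{j}$ in $\fd/\fn$ is a complement to that of $\fs_{i}$. So it is either $\ft$ or the graph of an isomorphism between the two factors.

In the first case $j$ is special, and \eqref{eq:four} applied to $j$ says that $V_{2}$ has multiplicity $4$ in the $\ft$-module $E$. By \eqref{eq:two}, this multiplicity is $0$ or $2$.

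In the second case, \eqref{eq:two} and the Clebsch--Gordan rule show that $V_{3}$ has multiplicity $1$ in the $\fs_{j}$-module $E$. But $E\cong L_{j}\oplus L_{j}^{*}$ as an $\fs_{j}$-module, so all multiplicities are even. Both cases are impossible.
\end{proof}

\subsection{Connection with the classical Yang--Baxter equation}

We return to the Manin triple of Theorem \ref{thm:lie12} and to the notation introduced before it. To answer (Q5) we must exclude outer symmetries as well as inner ones.

\begin{lemma}\label{lem:der}
Let $\partial$ be a derivation of $\fd$ which is skew for the invariant form and preserves $\fg_{1}$ and $\fg_{2}$. Then $\partial=0$.
\end{lemma}

\begin{proof}
By Whitehead's lemma, $\partial=\mathrm{ad}\,x+\partial'$ with $x\in\fd$ and $\partial'(\fs)=0$. The skew derivation $\partial'$ is $\fs$-linear, so it preserves the isotypic component $E=(V_{2}\ot V_{3})\ot\CC^{2}$ of $\fd$ and acts on it through a traceless $2\times2$ matrix $C$. Since $\fs$ acts faithfully on $E$, we have $[E,E]=\fs^{*}$. So $\partial'$ preserves $\fs^{*}$, and it vanishes if $C=0$.

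On $\fd/\fn=\fs$, the derivation $\partial$ induces $\mathrm{ad}\,\bar{x}$, where $\bar{x}$ is the image of $x$. It preserves the self-normalising subalgebra $\fa_{1}$, so $\bar{x}=(y,y)$ for some $y\in\fsl_{2}$. On $\fn/\fs^{*}=E$, it induces $\bar{x}+C$, which preserves $L_{1}$ and $L_{2}$. As $L_{1}$ is $\fs$-stable, $C$ has the form $(w,w')\mapsto(\alpha w,\beta w-\alpha w')$ with $\alpha,\beta\in\CC$. The stability of $L_{2}$ then reads
\[
y\tau-\tau y=2\alpha\tau-\beta\,\mathrm{Id}.
\]
The left-hand side has zero diagonal and the right-hand side is diagonal, so both vanish. Since the entries of $\tau$ are distinct, $\alpha=\beta=0$. Hence $\partial=\mathrm{ad}\,x$, and \eqref{eq:selfnorm} gives $x\in\fg_{1}\cap\fg_{2}=0$.
\end{proof}

\begin{theorem}\label{thm:cybe}
There is a solution of the classical Yang--Baxter equation in $M_{19}(\CC)\ot M_{19}(\CC)$ whose stabiliser in $\mathrm{PGL}_{19}(\CC)$ is finite.
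\end{theorem}

\begin{proof}
We use the classical affine representation of a two-step nilpotent Lie algebra. On the $19$-dimensional space $N=\CC\nu\oplus\fn$ define
\[
\rho(y)\nu=0,\qquad\rho(y)u=[y,u],\qquad\rho(x)\nu=x,\qquad\rho(x)u=\tfrac12[x,u],
\]
for $y\in\fs$ and $x,u\in\fn$. These formulas are $\fs$-equivariant. For $x,x'\in\fn$, both $[\rho(x),\rho(x')]$ and $\rho([x,x'])$ send $\nu$ to $[x,x']$ and vanish on $\fn$. So $\rho$ is a representation of $\fd$.

It is faithful, because $\rho(y+x)\nu=x$ and $\fs$ acts faithfully on $\fn$. The vector $\nu$ spans the $\fs$-invariants of $N$ and generates $N$, so the commutant of $\rho(\fd)$ consists of the scalars.

Identify $\fd$ with $\rho(\fd)$. Then $r=\sum_{k}e_{k}\ot e^{k}$ is a solution of the classical Yang--Baxter equation in $\mathrm{End}(N)\ot\mathrm{End}(N)$. Suppose that $F\in\mathrm{End}(N)$ satisfies $[F\ot1+1\ot F,r]=0$, that is,
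\[
\sum_{k}[F,e_{k}]\ot e^{k}=-\sum_{k}e_{k}\ot[F,e^{k}].
\]
This tensor lies in $(\mathrm{End}(N)\ot\fg_{2})\cap(\fg_{1}\ot\mathrm{End}(N))=\fg_{1}\ot\fg_{2}$. Hence $\mathrm{ad}\,F$ preserves $\fg_{1}$ and $\fg_{2}$, and its two restrictions are negative transposes of each other. So it restricts to a skew derivation of $\fd$, which is zero by Lemma \ref{lem:der}. Thus $F$ is a scalar. The stabiliser of $r$ in $\mathrm{PGL}(N)$ is therefore an algebraic group with zero Lie algebra, and so it is finite.
\end{proof}

\end{document}
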